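\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.9cm]{geometry}

\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the lower bound for the maximal perimeter]{A short proof of the lower bound for the maximal perimeter of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Livshyts: if $X$ is an absolutely continuous random vector in $\R^n$, then the maximal perimeter of a convex set with respect to the law of $X$ is at least $C\frac{\sqrt n}{\sqrt[4]{\Var|X|}\sqrt{\E|X|}}$. We obtain $C=0.08$ in every dimension, with no assumption relating the variance of $|X|$ to its mean. The proof applies a coarea inequality to the convex function $|x|^2-\dist(x,\Lambda)^2$, where $\Lambda$ is a Poisson point process.
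\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^n$ with law $\mu$, and let $B_2^n$ be the closed Euclidean unit ball. The $\mu$-perimeter of a convex set $Q$, and the maximal perimeter, are
$$
\mu^+(\partial Q)=\liminf_{\epsilon\to0^+}\frac{\mu((Q+\epsilon B_2^n)\setminus Q)}{\epsilon},
\qquad
\Gamma(X)=\Gamma(\mu)=\sup_{Q\text{ convex}}\mu^+(\partial Q).
$$
Directly from the definition, $\Gamma$ is translation invariant and $\Gamma(X)=c\,\Gamma(cX)$ for $c>0$.

For the standard Gaussian measure $\gamma$, Ball \cite{ball} proved that $\Gamma(\gamma)\le 4n^{1/4}$, and Nazarov \cite{naz} proved that $\Gamma(\gamma)\ge(e^{-5/4}-o(1))n^{1/4}$ by intersecting independent random half-spaces. Nadimpalli and Pascale \cite{NP} simplified the analysis of Nazarov's polytope, and Ivanisvili and Xie \cite{IX} improved the lower constant to $0.31258$.

Livshyts \cite[Theorem 1.1]{liv} extended Nazarov's lower bound to general distributions. She showed that if $X$ is absolutely continuous and $\sqrt{\Var|X|}\le\alpha\E|X|$ with $\alpha<1$, then (\ref{lb-eq}) below holds with a constant $C(\alpha)$, which tends to $0.06$ as $\alpha\to0$ and to $0$ as $\alpha\to1$. This note gives a simpler proof, which yields a slightly stronger statement.

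\begin{theorem}\label{lb}
For every $n\ge1$ and every absolutely continuous random vector $X$ in $\R^n$ with $\E|X|^2<\infty$,
\begin{equation}\label{lb-eq}
\Gamma(X)\ge 0.08\,\frac{\sqrt n}{\sqrt[4]{\Var|X|}\,\sqrt{\E|X|}}.
\end{equation}
\end{theorem}

The Gaussian case shows that the order is optimal. Combined with the thin-shell theorem of Klartag and Lehec, the estimate gives $\Gamma(X)\ge cn^{1/4}$ for all isotropic log-concave $X$, as noted in \cite{BGHT}. The upper bounds in \cite{liv} are independent of the lower bound and are not treated here; see \cite{BGHT}, \cite{EGT} for recent progress on them.

The idea is that a convex function which is steep, but whose value at $X$ is concentrated, must have a sublevel set of large perimeter. Scatter points in $\R^n$ at random, on average one per unit ball. The distance from a given $x$ to the nearest point is then $1+O(1/n)$ with high probability. So the upper envelope of the tangent planes to $|x|^2$ at these points is typically within $O(1/n)$ of $|x|^2-1$, while its slope is at least of order one, however small $|x|$ is. Hence $\Gamma(X)\ge cn$ whenever $|X|^2$ is concentrated in an interval of length $1/n$. The theorem is this statement rescaled.

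Our sublevel sets are intersections of random half-spaces, and that idea is Nazarov's. The reduction to a spherical shell by Chebyshev's inequality is as in \cite{liv}. Differentiating along a family of convex sets, instead of measuring facets, is close in spirit to \cite{NP}, where dilations are used. The envelope is the classical function of Asplund \cite{asp}, which also underlies the lifting of Voronoi diagrams to a paraboloid \cite{ES}. What appears to be new is its use, with Poisson points, for this problem. The proofs in \cite{naz}, \cite{liv}, \cite{NP} estimate Gaussian tails or spherical caps, and then balance the number of facets against their distance from the origin. Here both steps are replaced by the identity $|rB_2^n|=r^n|B_2^n|$.

Section 2 contains the proof, followed by a more general statement and a remark on the Gaussian case. One standard fact about parallel sets is proved in the appendix.

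\section{Proof of Theorem \ref{lb}}

Throughout, $X$ is absolutely continuous, and we assume $\Gamma(X)<\infty$, as we may. We write $|\cdot|$ for both the Euclidean norm and Lebesgue measure, and we set $\nabla F=0$ at points where $F$ is not differentiable.

The first lemma is a form of the coarea inequality. We prove it from the definition, so that no regularity of the density is needed.

\begin{lemma}\label{coarea}
For every convex $F:\R^n\to\R$ and every bounded open interval $I$,
$$
\E_X\bigl[\,|\nabla F(X)|\,1_I(F(X))\,\bigr]\le\Gamma(X)\,|I|.
$$
\end{lemma}

\begin{proof}
Let $Q_t=\{F\le t\}$ and $F_\epsilon(x)=\min_{|h|\le\epsilon}F(x+h)$. A point $x$ lies in $(Q_t+\epsilon B_2^n)\setminus Q_t$ exactly when $F_\epsilon(x)\le t<F(x)$. By Fact \ref{parallel} in the appendix, this set has $\mu$-measure at most $\epsilon\Gamma(X)$. Integrating over $t\in I$ gives
$$
\E_X\,\frac{\bigl|I\cap[F_\epsilon(X),F(X))\bigr|}{\epsilon}\le\Gamma(X)\,|I|.
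$$
If $F$ is differentiable at $X$ and $F(X)\in I$, the ratio tends to $|\nabla F(X)|$ as $\epsilon\to0$. Fatou's lemma finishes the proof.
\end{proof}

Let $\Lambda$ be a Poisson point process in $\R^n$ of constant intensity $1/|B_2^n|$, independent of $X$. Thus a ball of radius $r$ misses $\Lambda$ with probability $e^{-r^n}$. Almost surely $\Lambda$ is non-empty and locally finite, and
\begin{equation}\label{F}
F(x)=|x|^2-\dist(x,\Lambda)^2=\max_{y\in\Lambda}\bigl(2\langle x,y\rangle-|y|^2\bigr)
\end{equation}
is a finite convex function. Put
$$
g(s)=n\,s^{(n-1)/2}e^{-s^{n/2}}\quad\text{for }s>0,\qquad g(s)=0\quad\text{for }s\le0.
$$

\begin{lemma}\label{poisson}
For the function (\ref{F}), every $x\in\R^n$ and every interval $I$,
$$
\E_\Lambda\bigl[\,|\nabla F(x)|\,1_I(F(x))\,\bigr]\ge\int_I g(|x|^2-t)\,dt.
$$
\end{lemma}

\begin{proof}
Let $x+Z$ be the point of $\Lambda$ nearest to $x$. It is almost surely unique, and then it attains the maximum in (\ref{F}) on a neighborhood of $x$. Hence
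$$
F(x)=|x|^2-|Z|^2,\qquad \nabla F(x)=2(x+Z).
$$
The law of $\Lambda$ is invariant under reflection in $x$, so $Z$ and $-Z$ have the same law. Also $P(|Z|>r)=e^{-r^n}$, so $|Z|$ has density $g(r^2)$ on $(0,\infty)$. Averaging over $\pm Z$ and using $|x+Z|+|x-Z|\ge2|Z|$, we see that the left hand side is at least
$$
\E\bigl[\,2|Z|\,1_I(|x|^2-|Z|^2)\,\bigr]=\int_0^\infty 1_I(|x|^2-r^2)\,g(r^2)\,2r\,dr.
$$
Now substitute $t=|x|^2-r^2$.
\end{proof}

\subsection{Proof of Theorem \ref{lb}}
Apply Lemma \ref{coarea} to the function (\ref{F}) and average over $\Lambda$. By Tonelli's theorem and Lemma \ref{poisson}, every non-empty bounded open interval $I$ satisfies
\begin{equation}\label{key}
\Gamma(X)\ge\frac1{|I|}\int_I\E\,g(|X|^2-t)\,dt.
\end{equation}
For $s\in(1-\frac1n,1)$, the number $u=s^{(n-1)/2}$ lies in $[e^{-1/2},1]\subset[0.6,1]$, and $s^{n/2}\le u$. Since $ue^{-u}$ increases on $[0,1]$, for such $s$ we have
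$$
g(s)\ge n\,ue^{-u}\ge 0.6\,e^{-0.6}\,n>0.32\,n.
$$

Suppose that $0\le a<b$ and $b^2-a^2<\frac1n$, and take $I=(b^2-1,\ a^2-1+\frac1n)$. If $a\le|X|\le b$ and $t\in I$, then $|X|^2-t\in(1-\frac1n,1)$. So (\ref{key}) gives
$$
\Gamma(X)\ge0.32\,n\,P(a\le|X|\le b).
$$
For arbitrary $0\le a<b$, apply this to $cX$, $ca$, $cb$, and let $c$ increase to $1/\sqrt{n(b^2-a^2)}$. As $\Gamma(X)=c\,\Gamma(cX)$, we get
\begin{equation}\label{shell}
\Gamma(X)\ge0.32\,\sqrt{\frac{n}{b^2-a^2}}\;P(a\le|X|\le b).
\end{equation}

Finally, let $m=\E|X|$ and $\sigma=\sqrt{\Var|X|}$; both are positive by absolute continuity. If $\sigma\le m$, take $a=(m-2\sigma)_+$ and $b=m+2\sigma$. The probability in (\ref{shell}) is at least $3/4$ by Chebyshev's inequality, and
$$
b^2-a^2=8m\sigma+(2\sigma-m)_+^2\le8m\sigma+\sigma^2\le9m\sigma.
$$
If $\sigma>m$, take $a=0$ and $b=2m$. The probability is at least $1/2$ by Markov's inequality, and $b^2-a^2\le4m\sigma$. In both cases (\ref{shell}) gives $\Gamma(X)\ge0.08\sqrt{n/(m\sigma)}$, which is (\ref{lb-eq}). \qed

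\medskip

No moments were used to derive (\ref{shell}). By translation invariance we have therefore also proved the following.

\begin{theorem}\label{general}
For every absolutely continuous $X$, every $y\in\R^n$ and all $0\le a<b$,
$$
\Gamma(X)\ge0.32\,\sqrt{\frac{n}{b^2-a^2}}\;P(a\le|X+y|\le b).
$$
\end{theorem}

This improves the corresponding estimate in \cite[Section 2]{liv} by a factor of order $b/a$.

\begin{remark}\upshape
Inequality (\ref{key}) also gives Nazarov's constant. For $n\ge2$ the function $g$ is bounded and continuous, so shrinking $I$ to a point gives $\Gamma(X)\ge\E\,g(|X|^2-t)$ for every $t$. Take $X=n^{-3/4}G$ with $G$ standard Gaussian, and $t=n^{-1/2}-1+\frac1{2n}$. Then
$$
|X|^2-t=1+\frac1n\Bigl(\frac{|G|^2-n}{\sqrt n}-\frac12\Bigr).
$$
By the central limit theorem, $g(|X|^2-t)/n$ converges in law to $We^{-W}$, where $W=e^{\xi/\sqrt2-1/4}$ and $\xi\sim N(0,1)$. Since $\Gamma(X)=n^{3/4}\Gamma(\gamma)$, Fatou's lemma and Jensen's inequality yield
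$$
\liminf_{n\to\infty}\frac{\Gamma(\gamma)}{n^{1/4}}\ge\E\,We^{-W}\ge e^{\E\log W-\E W}=e^{-5/4}.
$$
\end{remark}

\section{Appendix}

The following is well known for the Gaussian measure, where it is used in Berry--Esseen bounds; see \cite{raic}.

\begin{fact}\label{parallel}
If $\mu$ is an absolutely continuous probability measure, $Q$ is closed and convex, and $\epsilon>0$, then $\mu((Q+\epsilon B_2^n)\setminus Q)\le\epsilon\,\Gamma(\mu)$.
\end{fact}

\begin{proof}
The function $h(s)=\mu(Q+sB_2^n)$ is continuous on $[0,\infty)$, because boundaries of convex sets are Lebesgue null. Its lower right derivative at $s$ is $\mu^+(\partial(Q+sB_2^n))\le\Gamma(\mu)$. So for $L>\Gamma(\mu)$, the minimum of $h(s)-Ls$ on $[0,\epsilon]$ can be attained only at $s=\epsilon$. Thus $h(\epsilon)-h(0)\le L\epsilon$, and we let $L$ decrease to $\Gamma(\mu)$.
\end{proof}

\end{document}
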